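\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MCP}{\mathcal{MCP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Optimal Measure Contraction]{Optimal Measure Contraction Properties for Sasakian and Contact Manifolds of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the measure contraction inequality of Agrachev and Lee to Sasakian manifolds of any dimension $2n+1$, assuming only a lower bound on the Tanaka--Webster Ricci curvature. The extension is optimal whenever this bound is non-positive. In particular, we determine the least $N$ for which non-negative Ricci curvature implies $MCP(0,N)$. It is smaller than $2n+22$, and it equals the Heisenberg value $2n+3$ only for $n=1$. We also give a necessary and sufficient condition for an arbitrary compact contact subriemannian manifold to satisfy $MCP(K,2n+3)$ for some $K$.
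\end{abstract}

\maketitle

\section{Introduction}

The measure contraction property $MCP(K,N)$ of Ohta and Sturm \cite{Oh,St} limits the rate at which a set loses volume when it is moved along geodesics towards a point. On an $N$-dimensional Riemannian manifold it is equivalent to $\Ric\ge K$. Juillet \cite{Ju} showed that it is also meaningful in subriemannian geometry: the Heisenberg group of dimension $2n+1$ satisfies $MCP(0,2n+3)$. Agrachev and Lee \cite{AL} then proved that a three dimensional Sasakian manifold has Tanaka--Webster curvature at least $K$ exactly when it satisfies an inequality called $\MCP(K;2,3)$, which is $MCP(0,5)$ for $K=0$.

In higher dimensions the Tanaka--Webster Ricci curvature $\Ric(v,v)$ is the sum of the holomorphic sectional curvature of $v$ and a trace over the orthogonal complement of $v$ and $Jv$. Lee, Li and Zelenko \cite{LLZ} obtained sharp contraction estimates under separate lower bounds on the two summands; see also \cite{BGKT}. When both are non-negative, their result is $MCP(0,2n+3)$. Answering a question of Baudoin, Lee \cite{Le} proved that $\Ric\ge0$ alone gives $MCP(0,N)$ for some $N$. The exponent produced by his proof is larger than $96(n-1)$. These results do not determine the best exponent, nor whether it is $2n+3$.

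Our aim is to find the exact amount of measure contraction that a Ricci bound allows. The answer is given by a variational problem for plane curves. Put
\[
N_n=1+\inf\int_0^1\Big(|\dot u|^2+(2n-2)\big(\tfrac{d}{dt}|u|\big)^2\Big)dt,
\]
where $u:[0,1]\to\C$ is subject to $u(0)=0$, $|u(1)|=1$ and $\int_0^1u=0$. The following is the case $K=0$ of our main results, Theorems \ref{main} and \ref{sharp}.

\begin{thm}[Optimal exponent]\label{intro}
Every complete Sasakian manifold of dimension $2n+1$ with $\Ric\geq0$, equipped with its subriemannian distance and Popp measure, satisfies $MCP(0,N_n)$. For each $N<N_n$ there is a compact one with $\Ric>0$ which violates $MCP(0,N)$. Moreover,
\begin{equation}\label{bounds}
2n+3+\frac{12(n-1)}{2n+1}\le N_n\le 8n-3,\qquad N_n<2n+22 .
\end{equation}
\end{thm}

Thus $N_1=5$, while $N_n>2n+3$ for every $n\geq 2$. For general $K$ we prove an inequality $\MCP(K;2n,2n+1)$ which is that of \cite{AL} when $n=1$. The main results also yield:
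\begin{itemize}
\item a Brunn--Minkowski inequality with optimal exponent;
\item the diameter bound $\pi\sqrt{(2n+8)/K}$, which is asymptotically sharp as $n\to\infty$;
\item the fact that no inequality of this type characterizes $\Ric\ge K$ above dimension three.
\end{itemize}

A second result, Theorem \ref{general}, drops the Sasakian assumption. Compact contact subriemannian manifolds are known to satisfy $MCP(0,N)$ for some unspecified $N$, by \cite{BaRi} in the analytic case and \cite{BMR} in general. We show that they satisfy $MCP(K,N)$, for some $K$, as soon as $N>2n+3$, and we determine when $N=2n+3$ is allowed.

Section \ref{contact} fixes the notation, and Section \ref{GMCP} introduces the new inequality. The results are stated in Sections \ref{results} and \ref{more}. The remaining sections contain the proofs.

Several of our tools come from earlier work. Index forms were used for sub-Laplacian comparison on Sasakian manifolds in \cite{BGKT}, where the rotating frame of Section \ref{proofmain} also appears. The differential form of the measure contraction property is taken from \cite{BaRi,RZ}. Changing a curvature tensor along a submanifold by a logarithmic cutoff is the local flexibility method of Gromov \cite{Gr} and B\"ar--Hanke \cite{BH}. The obstruction in Theorem \ref{general} is the volume geodesic derivative of Agrachev, Barilari and Paoli \cite{ABP}, and the flat case of that theorem is Rizzi's result on corank one Carnot groups \cite{Ri}. The new steps are the use of a complex test function, a duality argument showing that it loses nothing, and a Sasakian deformation which realizes the dual curvature along a geodesic that remains minimizing.

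\section{Contact and Sasakian Manifolds and Their Geodesics}\label{contact}

Let $(M,\D,\ip\cdot\cdot)$ be a connected, complete, contact subriemannian manifold of dimension $2n+1$, with distance $d$. Given a local contact form $\alpha$ with Reeb field $\xi$, extend the metric to a Riemannian metric $g$ for which $\xi$ is a unit normal to $\D$. Define a skew-symmetric operator $J$ by
\[
d\alpha(X,Y)=\ip{JX}{Y}.
\]
It annihilates $\xi$ and is invertible on $\D$. Every smooth positive measure $\mu$ is the volume of $g$ for a choice of $\alpha$ which is unique up to sign. We always make this choice.

Let $D$ be the Levi-Civita connection of $g$, and let $\nabla$ be its orthogonal projection to $\D$, used along horizontal curves. Since $d\alpha(\xi,\cdot)=0$, we have $D_\xi\xi=0$. We write $\nabla_H$ for the horizontal gradient and $\Delta_H=\operatorname{div}_\mu\nabla_H$ for the sub-Laplacian. Geodesics have constant speed and are the horizontal solutions of
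\begin{equation}\label{geo}
D_t\dot\gamma=hJ\dot\gamma+\dot h\,\xi,
\end{equation}
where $-h(t)$ is the value on $\xi$ of the Hamiltonian lift of $\gamma$. In particular, $\dot h=-\ip{D_{\dot\gamma}\xi}{\dot\gamma}$.

The structure is \emph{Sasakian} if $\alpha$ is globally defined, $\xi$ is a Killing field, and the local quotients of $M$ by its flow are K\"ahler manifolds with complex structure $J$; see \cite{Bl}. In that case $\mu$ is the Popp measure up to a constant, and $h$ is constant along each geodesic. The Tanaka--Webster curvature $R$ on $\D$ and its Ricci tensor $\Ric$ are those of the local quotients. We write $\Ric\geq K$ if $\Ric(v,v)\ge K|v|^2$ on $\D$.

Fix $x_0\in M$, and put $r=d(x_0,\cdot)$ and $f=r^2/2$. Let $\Sigma$ be the set of points $x\ne x_0$ near which $f$ is smooth. We use the following standard facts; see \cite[Chapters 8 and 11]{ABB} and \cite[Section 2]{RZ}.
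\begin{itemize}
\item Non-constant horizontal curves are regular points of the endpoint map, and short arcs of geodesics are minimizing.
\item The open set $\Sigma$ has full measure. It contains the interior points of all minimizing geodesics issuing from $x_0$.
\item Each $x\in\Sigma$ is the endpoint of a unique minimizing geodesic $\gamma_x:[0,1]\to M$ from $x_0$. It depends smoothly on $x$, its final covector is $df_x$, and $t\dot\gamma_x(t)=\nabla_Hf(\gamma_x(t))$.
\end{itemize}

\section{The Generalized Measure Contraction Property}\label{GMCP}

Put $\varphi_t(x)=\gamma_x(t)$. All the inequalities in this paper have the following form.

\begin{defn}
Let $F:[0,r_*)\to\R$ be continuous, with $0<r_*\le\infty$. The space $(M,d,\mu)$ satisfies $\MCP[F]$ if, for every $x_0$, we have $r<r_*$ on $\Sigma$ and
\begin{equation}\label{mcp}
\mu(\varphi_t(U))\ge\int_U\exp\Big(-\int_t^1F(\tau r(x))\frac{d\tau}{\tau}\Big)d\mu(x)
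\end{equation}
for all Borel sets $U\subset\Sigma$ and all $t\in(0,1]$.
\end{defn}

Since $s\mapsto\varphi_{e^{-s}}$ is the flow of $-\nabla_Hf$, the Jacobian of $\varphi_t$ at $x$ is $\exp(-\int_t^1\Delta_Hf(\varphi_\tau(x))\,d\tau/\tau)$. It follows, as in \cite{BaRi,RZ}, that \eqref{mcp} is equivalent to
\begin{equation}\label{lap}
\Delta_Hf\le F(r)\quad\text{on }\Sigma.
\end{equation}
To pass from \eqref{mcp} to \eqref{lap}, shrink $U$ to a point and differentiate at $t=1$.

The property $MCP(0,N)$ corresponds to $F=N$. For $K<0$, the property $MCP(K,N)$ corresponds to $F=1+(N-1)\vartheta\coth\vartheta$ with $\vartheta=r\sqrt{|K|/(N-1)}$. For $K>0$ one replaces $\coth$ by $\cot$. The property $\MCP(K;2,3)$ of \cite{AL} corresponds to
\begin{equation}\label{three}
F(r)=1+\frac{\tau(\sin\tau-\tau\cos\tau)}{2-2\cos\tau-\tau\sin\tau},\qquad \tau^2=Kr^2<4\pi^2.
\end{equation}

Let $\mathcal A$ be the set of $u\in H^1([0,1];\C)$ with $u(0)=0$, $|u(1)|=1$ and $\int_0^1u=0$. Define
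\[
\Lambda_n(k)=\inf_{u\in\mathcal A}\int_0^1\Big(|\dot u|^2+(2n-2)\big(\tfrac{d}{dt}|u|\big)^2-k|u|^2\Big)dt,
\]
so that $N_n=1+\Lambda_n(0)$. The function $\Lambda_n$ is concave and non-increasing. It is therefore continuous on $(-\infty,k_n)$, where $k_n=\sup\{k:\Lambda_n(k)>-\infty\}$.

\begin{defn}
The property $\MCP(K;2n,2n+1)$ is $\MCP[F]$ for the function $F(r)=1+\Lambda_n(Kr^2)$, defined for $Kr^2<k_n$.
\end{defn}

\begin{prop}\label{model}
For $n=1$ this function is \eqref{three}. For all $n$, we have $4\pi^2\le k_n\le(2n+8)\pi^2$, and the bounds \eqref{bounds} hold.
\end{prop}

\section{The Main Results and Their Consequences}\label{results}

\begin{thm}[Generalized measure contraction property]\label{main}
Let $M$ be a complete Sasakian manifold of dimension $2n+1$ with $\Ric\ge K$. Then, for every $x_0$,
\begin{equation}\label{comparison}
\Delta_Hf\le1+\Lambda_n\Big(Kr^2+\frac{n+1}2(\xi f)^2\Big)\quad\text{on }\Sigma .
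\end{equation}
In particular, $M$ satisfies $\MCP(K;2n,2n+1)$.
\end{thm}

\begin{thm}[Optimality]\label{sharp}
Let $n\ge2$, $K\in\R$, $r_0>0$ and $\epsilon>0$, with $Kr_0^2<\pi^2$. There are a compact Sasakian manifold of dimension $2n+1$ with $\Ric>K$, a point $x_0$, and a point $x\in\Sigma$ such that
\[
d(x_0,x)=r_0,\qquad\Delta_Hf(x)>1+\Lambda_n(Kr_0^2)-\epsilon .
\]
\end{thm}

Hence, if $\Ric\ge K$ implies $\MCP[F]$, then $F(r)\ge1+\Lambda_n(Kr^2)$ whenever $Kr^2<\pi^2$. For $K\le0$ this covers all distances. For $K>0$ we do not claim optimality at larger distances.

\begin{cor}[Brunn--Minkowski inequality]\label{BM}
Let $M$ be as in Theorem \ref{main} with $K=0$. Let $Z_t(A,B)$ be the set of $t$-intermediate points of two non-empty Borel sets $A$ and $B$. Then
\[
\mu(Z_t(A,B))^{\frac1{2n+1}}\ge(1-t)^{\frac{N_n}{2n+1}}\mu(A)^{\frac1{2n+1}}+t^{\frac{N_n}{2n+1}}\mu(B)^{\frac1{2n+1}} .
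\]
No number smaller than $N_n$ has this property for all such $M$.
\end{cor}

\begin{cor}[Diameter bound]\label{diam}
If $K>0$ in Theorem \ref{main}, then the diameter of $(M,d)$ is at most $\pi\sqrt{(2n+8)/K}$.
\end{cor}

Under the same hypothesis, the bound of Baudoin and Garofalo \cite{BG} is $\pi\sqrt{24(n+2)(n+3)/(nK)}$. The unit sphere has $\Ric=2n+2$ and diameter at least $\pi$, so $2n+8$ cannot be replaced by anything less than $2n+2$.

For $n=1$, the converse of the last assertion of Theorem \ref{main} holds by \cite{AL}. This is special to dimension three.

\begin{cor}\label{noconverse}
Let $n\ge2$ and $K\in\R$. There is no $F$ for which $\MCP[F]$ is equivalent to $\Ric\ge K$ on compact Sasakian manifolds of dimension $2n+1$.
\end{cor}

\section{General Contact Manifolds}\label{more}

We now assume no symmetry and allow any smooth measure. Recall that the measure determines $J$ up to sign.

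\begin{thm}\label{general}
Let $M$ be a compact contact subriemannian manifold of dimension $2n+1$ with a smooth positive measure $\mu$. For every $N>2n+3$, and for no $N<2n+3$, it satisfies $MCP(K,N)$ for some $K$. The following are equivalent:
\begin{itemize}
\item $MCP(K,2n+3)$ holds for some $K$;
\item $|J\dot\gamma|$ is constant along every geodesic $\gamma$.
\end{itemize}
When $n=1$, they are also equivalent to each of the following:
\begin{itemize}
\item $\MCP(K;2,3)$ holds for some $K$;
\item $\mu$ is a constant multiple of the Popp measure.
\end{itemize}
\end{thm}

\begin{rem}
The second condition holds when $J^2=-1$ on $\D$. So every compact contact metric manifold satisfies $MCP(K,2n+3)$ for some $K$, whatever its torsion. The failure for $N<2n+3$ is known \cite{Ri} and is included for completeness.
\end{rem}

\section{Proof of Theorem \ref{main}}\label{proofmain}

We begin on an arbitrary contact manifold. Fix $x\in\Sigma$ and write $\gamma=\gamma_x$, so that $|\dot\gamma|=r$. Integrals without limits are over $[0,1]$. For $v\in\D_x$, let $c$ be the horizontal curve with $\dot c(0)=v$ and $\nabla_s\dot c=0$, and put
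\[
Q(v)=(f\circ c)''(0)=\ip{D_v\nabla_Hf}{v}.
\]
Since $D_\xi\xi=0$, we have $\Delta_Hf(x)=\tr Q$.

Consider smooth families $\sigma(s,\cdot)$ of horizontal curves from $x_0$ to $c(s)$ with $\sigma(0,\cdot)=\gamma$. Write $S=\partial_s\sigma$, $T=\partial_t\sigma$ and $\mathcal E(s)=\frac12\int|T|^2$. Differentiating $\alpha(T)=0$ gives
\begin{equation}\label{hor}
\partial_t\,\alpha(S)+d\alpha(S,T)=0,
\end{equation}
and $\alpha(S)$ vanishes at $t=0$ and $t=1$. So at $s=0$ the field $S$ equals
\begin{equation}\label{W}
W=V+z\xi,\qquad z(t)=\int_0^t\ip{J\dot\gamma}{V},
\end{equation}
where $V$ is horizontal, $V(1)=v$, and
\begin{equation}\label{adm}
V(0)=0,\qquad\int\ip{J\dot\gamma}{V}=0 .
\end{equation}
We call a horizontal field along $\gamma$ \emph{admissible} if it satisfies \eqref{adm}.

\begin{lem}\label{variation}
Every smooth admissible $V$ with $V(1)=v$ comes from such a family, and $Q(v)$ is the minimum of $\mathcal E''(0)$ over all such families.
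\end{lem}

\begin{proof}
Choose an orthonormal frame of $\D$ near the embedded arc $\gamma$, and let $\mathbf u$ be the control of $\gamma$. By \eqref{W}, the field $W$ solves the linearized control system for some smooth perturbation $\mathbf v$ of $\mathbf u$. As $\gamma$ is a regular point of the endpoint map, the differential of this map is bijective on some finite dimensional space of smooth controls. The implicit function theorem gives $\mathbf w(s)$ in this space, with $\mathbf w(0)=0$, such that $\mathbf u+s\mathbf v+\mathbf w(s)$ has endpoint $c(s)$. Since $W(1)=\dot c(0)$, we have $\mathbf w'(0)=0$. This proves the first claim.

For the second, note that $\mathcal E(s)\ge f(c(s))$, with equality at $s=0$. Equality holds for all small $s$ when $\sigma(s,\cdot)=\gamma_{c(s)}$.
\end{proof}

Now let $M$ be Sasakian. Then $\nabla_t\dot\gamma=hJ\dot\gamma$ with $h=-\xi f(x)$.

\begin{lem}\label{index}
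The number $Q(v)$ is the minimum of
\[
I(V)=\int\Big(|\nabla_tV|^2-h\ip{JV}{\nabla_tV}-\ip{R(V,\dot\gamma)\dot\gamma}{V}\Big)
\]
over the admissible fields $V$ of class $H^1$ with $V(1)=v$.
\end{lem}

\begin{proof}
We compute in the local K\"ahler quotients, and write $\bar S$ for the projection of $S$. By \eqref{hor}, $\int\ip{J\bar S}{T}=0$ for every $s$. Hence
\[
\mathcal E'(s)=\int\big(\ip{\nabla_t\bar S}{T}-h\ip{J\bar S}{T}\big).
\]
Differentiate at $s=0$ and use $\nabla J=0$. With $Y=\nabla_s\bar S$, we get
\[
\mathcal E''(0)=I(V)+\int\big(\ip{\nabla_tY}{\dot\gamma}+h\ip{Y}{J\dot\gamma}\big).
\]
The last integrand is $\frac d{dt}\ip Y{\dot\gamma}$, and $Y$ vanishes at both ends. So $\mathcal E''(0)=I(V)$. The claim follows from Lemma \ref{variation} and the density of smooth admissible fields.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $e_1=\dot\gamma/r$ and $e_2=Je_1$. Then $\nabla_te_1=he_2$ and $\nabla_te_2=-he_1$. The orthogonal complement of $e_1,e_2$ in $\D$ is preserved by $\nabla_t$ and by $J$. It therefore has an orthonormal frame $e_3,\dots,e_{2n}$ with $\nabla_te_j=\frac h2Je_j$. Put $R_j=\ip{R(e_j,\dot\gamma)\dot\gamma}{e_j}$, so that $\sum_{j\ge2}R_j\ge Kr^2$.

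Let $a$ and $\phi$ be real functions of class $H^1$ which vanish at $0$, with $\int a=0$. Put
\[
V_a=ae_2+hAe_1,\qquad A(t)=\int_0^ta .
\]
The fields $te_1$, $V_a$ and $\phi e_j$ for $j\geq3$ are admissible. We have $\nabla_tV_a=(\dot a+h^2A)e_2$ and $\int A\dot a=-\int a^2$. Substitution in $I$ gives
\begin{equation}\label{tests}
\begin{gathered}
I(te_1)=1,\qquad I(V_a)=\int\big(\dot a^2-(h^2+R_2)a^2\big),\\
I(\phi e_j)=\int\big(\dot\phi^2-(\tfrac14h^2+R_j)\phi^2\big).
\end{gathered}
\end{equation}

Let $u=a+ib\in\mathcal A$. After multiplying by a constant of modulus one, we may assume $u(1)=1$. Then $V_a(1)=e_2(1)$ and $V_b(1)=0$. By Lemma \ref{index}, $I(V_b)\ge Q(0)=0$, and so
\[
\Delta_Hf(x)\le I(te_1)+I(V_a)+I(V_b)+\sum_{j\ge3}I(|u|e_j).
\]
Because of the extra term $I(V_b)$, each of $R_2,\dots,R_{2n}$ appears with the same weight $|u|^2$. By \eqref{tests}, the right side is at most
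\[
1+\int\Big(|\dot u|^2+(2n-2)\big(\tfrac d{dt}|u|\big)^2-\big(Kr^2+\tfrac{n+1}2h^2\big)|u|^2\Big).
\]
Taking the infimum over $u$ proves \eqref{comparison}.

In particular, $\Delta_Hf\le1+\Lambda_n(Kr^2)$, and hence $Kr^2\le k_n$ on $\Sigma$. The last inequality is strict, since $k_n>0$ and $r$ has no critical point in the open set $\Sigma$. The theorem now follows from \eqref{lap}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

Multiplying $\alpha$ and the metric on $\D$ by the same positive constant preserves the Sasakian condition and the function $\Delta_Hf$. So we may assume $r_0=1$ and $K=k<\pi^2$. Put $p=2n-2\ge2$. We first find the curvature that the geodesic should have, and then construct the manifold.

\begin{lem}\label{flatten}
Let $U\in H^1([0,1];\R^4)$ with $\int U=0$. There is $u\in H^1([0,1];\C)$ with $\int u=0$, $|u|=|U|$, and $|\dot u|\le|\dot U|$ almost everywhere.
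\end{lem}

\begin{proof}
Let $\Gamma$ be the set of $(\tau,e)\in[0,1]\times S^3$ such that $U(\tau)=|U(\tau)|e$. It is compact and projects onto $[0,1]$ with connected fibres, so it is connected. For $(\tau,e)\in\Gamma$, put
\[
a(t)=\ip{U(t)}e,\qquad b(t)=\operatorname{sgn}(t-\tau)\,|U(t)-a(t)e| .
\]
Since $U-ae$ vanishes at $\tau$, we have $b\in H^1$. The function $u=a+ib$ has all the required properties except possibly $\int b=0$. Now $\int b$ is continuous on $\Gamma$. It is non-negative when $\tau=0$ and non-positive when $\tau=1$. So it vanishes at some point of $\Gamma$.
\end{proof}

\begin{lem}\label{dual}
For every $\lambda<\Lambda_n(k)$ there is a polynomial $q$ such that
\begin{equation}\label{dualineq}
\int(\dot a^2-qa^2)+\int\big(p\dot\phi^2-(k-q)\phi^2\big)\ge\lambda
\end{equation}
for all real $a,\phi\in H^1$ with $a(0)=\phi(0)=0$, $a(1)=\phi(1)=1$ and $\int a=0$.
\end{lem}

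\begin{proof}
Let $\mathcal C\subset C[0,1]\times\R$ be the set of pairs $(|u|^2-\phi^2,E)$, where $u\in\mathcal A$, $\phi$ is as in the statement, and
\[
E\ge\int\big(|\dot u|^2+p\dot\phi^2-k\phi^2\big).
\]
This set is convex. Indeed, given $(u_1,\phi_1)$, $(u_2,\phi_2)$ and $s\in[0,1]$, let $u$ be obtained from $(\sqrt s\,u_1,\sqrt{1-s}\,u_2)$ by Lemma \ref{flatten}, and let $\phi=(s\phi_1^2+(1-s)\phi_2^2)^{1/2}$. Then $|u|^2$ and $\phi^2$ equal the corresponding convex combinations, while $|\dot u|^2$ and $\dot\phi^2$ do not exceed theirs.

Since $k<p\pi^2$, an upper bound on $E$ bounds $u$ and $\phi$ in $H^1$. By the compact embedding of $H^1$ in $C[0,1]$ and lower semicontinuity, each set $\mathcal C\cap\{E\le E_0\}$ is compact in norm. Give $C[0,1]$ the weak topology defined by integration against polynomials, which is Hausdorff and locally convex. The sets $\mathcal C\cap\{E\le E_0\}$ remain compact, so $\mathcal C$ is closed in this topology.

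If $(0,E)\in\mathcal C$, then $|\phi|=|u|$ and $E\ge\Lambda_n(k)$. Thus $(0,\lambda)\notin\mathcal C$. The Hahn--Banach theorem gives a polynomial $q$ and a number $\kappa$ with
\[
\kappa E-\int q\varrho>\kappa\lambda\qquad\text{for all }(\varrho,E)\in\mathcal C .
\]
As $(0,E)\in\mathcal C$ for large $E$, we have $\kappa>0$. Divide by $\kappa$ and take $u=a$.
\end{proof}

\subsection*{The curvature along the geodesic}
Fix $\lambda$ and $q$ as in Lemma \ref{dual}. Fix also $c$ with $\max(k,0)<c<\pi^2$, and $s_0\in(0,1)$. For $Y=(y,w)\in\R\times\R^p$ and $s\in[0,1]$, define
\begin{gather*}
\mathcal R_s(t,Y)=\big((1-s)c+sq(t)\big)y^2+s\,\frac{k-q(t)}p\,|w|^2,\\
I_s^L(Y)=\int_0^L\big(|\dot Y|^2-\mathcal R_s(t,Y)\big)dt .
\end{gather*}
Let $\mathcal H_L$ be the space of $Y\in H_0^1([0,L];\R^{1+p})$ with $\int_0^Ly=0$.

A quadratic form which is bounded below on an affine space is non-negative on the parallel linear space. Applying this to the two forms in \eqref{dualineq}, we get $I_1^1\ge0$ on $\mathcal H_1$. Also $I_0^1(Y)\ge(1-c/\pi^2)\int|\dot Y|^2$ there. Since $I^1_s=(1-s)I^1_0+sI^1_1$, the forms $I^1_s$ are uniformly coercive for $s\le s_0$. Rescaling $[0,L]$ to $[0,1]$ changes the coefficients by a uniformly small amount when $L$ is near $1$. So there are $L>1$ and $b\in(0,1)$ such that $cL^2<\pi^2$ and
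\begin{equation}\label{coercive}
I_s^L(Y)\ge b\int_0^L|\dot Y|^2\qquad\text{for }Y\in\mathcal H_L,\ 0\le s\le s_0 .
\end{equation}

\subsection*{The manifold}
Let $B$ be the product of $n$ two-spheres of curvature $c$. Take the Mercator coordinate $z_1=x+iy$ on the first factor and stereographic coordinates $w=(z_2,\dots,z_n)\in\C^{n-1}=\R^p$ on the others. The metric is
\[
g^0=\frac{|dz_1|^2}{\cosh^2(\sqrt c\,y)}+\sum_{j\ge2}\frac{|dz_j|^2}{(1+c|z_j|^2/4)^2}.
\]
The periods of its K\"ahler form lie in $\frac{4\pi}c\mathbb Z$. So this form is the curvature of a connection form $\alpha_0$ on a principal bundle $M\to B$ with group $\R/\frac{4\pi}c\mathbb Z$. Let $\psi$ be a smooth function on $B$, and put
\[
\alpha=\alpha_0+\tfrac i4(\bar\partial-\partial)\psi,\qquad g_{j\bar l}=g^0_{j\bar l}+\partial_j\partial_{\bar l}\psi .
\]
If $g$ is positive definite, then $\alpha$ defines a Sasakian structure on $M$ with quotient $(B,g)$. This is the Boothby--Wang construction \cite{Bl}. In this section $g$ denotes the metric on $B$.

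Write $Y=(y,w)$ and $\rho=|Y|$, and let
\[
P=\frac{c-q(x)}3\,y^4+\frac{2(q(x)-k)}p\,y^2|w|^2-\frac{q(x)-k}{p(p+2)}\,|w|^4 .
\]
The coefficients are chosen so that
\begin{equation}\label{P}
\tfrac14\partial_y^2P=\mathcal R_0(x,Y)-\mathcal R_1(x,Y),\qquad\tfrac14(\partial_y^2+\Delta_w)P=(c-k)y^2 .
\end{equation}
Let $\zeta:\R\to[0,s_0]$ be smooth, equal to $s_0$ near $[0,L]$, and supported in an interval of length less than $2\pi/\sqrt c$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$ we take
\[
\psi=\theta P,\qquad\theta=\zeta(x)\,\chi\big(\delta\log(1/\rho)\big),
\]
with $\theta=\zeta(x)$ on the axis $\rho=0$. All constants below are independent of $\delta$.

The support of $\psi$ lies in the tube $\rho\le e^{-1/\delta}$. There $\rho\le\delta$, so the derivatives of $\theta$ of order $1\le j\le4$ are $O(\delta\rho^{-j})$. Hence
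\[
\partial^j\psi=\theta\,\partial^jP+O(\delta\rho^{4-j}),\qquad j\le4 .
\]
Moreover, a derivative $\partial^jP$ which involves $\partial_x$ is $O(\delta\rho^{4-j})$ in the tube. It follows that $g\to g^0$ uniformly as $\delta\to0$. By \eqref{P}, for $\rho\le1$ we also have
\begin{equation}\label{metric}
\begin{gathered}
g=g_{\rm eucl}+O(\rho^2),\qquad\partial g=O(\rho),\qquad\partial^2g=O(1),\\
g_{xx}=1-\mathcal R_\theta(x,Y)+O(\delta\rho^2+\rho^4).
\end{gathered}
\end{equation}

In our normalization, $\Ric_{j\bar l}=-2\partial_j\partial_{\bar l}\log\det(g_{m\bar m'})$. In the tube, \eqref{metric} and the second identity in \eqref{P} give
\begin{align*}
\Ric_{j\bar l}&=-2\sum_m\partial_j\partial_{\bar l}\,g_{m\bar m}+O(\rho^2)\\
&=c\,g^0_{j\bar l}-2\theta(c-k)\,\partial_j\partial_{\bar l}(y^2)+O(\delta).
\end{align*}
That is, $\Ric=cg^0-\theta(c-k)|dz_1|^2+O(\delta)$. Outside the tube, $\Ric=cg$. Since $\theta\le s_0<1$ and $c>k$, we conclude that $\Ric>k$ everywhere when $\delta$ is small.

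By \eqref{metric}, the axis is a geodesic along which the coordinate fields are parallel and orthonormal. Let $\gamma:[0,L]\to M$ be a horizontal lift of the segment $x=t$, $Y=0$. It is a geodesic with $h=0$. Near this segment $\theta=s_0$, so the quadratic part of $g_{xx}$ in $Y$ is exactly $-\mathcal R_{s_0}$. As $\partial g$ vanishes along the axis, we get
\begin{equation}\label{curv}
\ip{R(Y,\dot\gamma)\dot\gamma}{Y}=-\tfrac12\partial_Y^2g_{xx}=\mathcal R_{s_0}(t,Y).
\end{equation}

\begin{lem}\label{minimizing}
For small $\delta$, the curve $\gamma$ is minimizing on $[0,L]$.
\end{lem}

\begin{proof}
Take a minimizing geodesic $[0,L]\to M$ with the same endpoints, and let $\sigma$ be its projection to $B$. Its speed is at most $1$. Since $cL^2<\pi^2$, the segment of the axis is the only shortest path for $g^0$ between its endpoints. By the Arzel\`a--Ascoli theorem, $\sigma$ converges uniformly to this segment as $\delta\to0$. So for small $\delta$ we can write $\sigma(t)=(t+X(t),Y(t))$. Here $X$ and $Y$ vanish at $0$ and $L$, tend uniformly to $0$, and have bounded derivatives. Put
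\[
m^2=\int_0^L(\dot X^2+|\dot Y|^2),\qquad\nu=\max|Y| .
\]
Then $\nu\le\sqrt L\,m$ and $\nu\to0$. We show that $m=0$.

Write $z_j=x_j+iy_j$ for $j\geq 2$. Near the segment, trivialize the bundle so that $\alpha_0$ is the differential of the fibre coordinate plus
\[
\beta_0=-\frac{\tanh(\sqrt c\,y)}{\sqrt c}\,dx+\sum_{j\ge2}\frac{x_jdy_j-y_jdx_j}{2(1+c|z_j|^2/4)} .
\]
The corresponding form $\beta$ for $\alpha$ is $\beta_0+O(\rho^3)$, and it vanishes on the axis. Since the two horizontal curves have the same endpoints, $\int_\sigma\beta\in\frac{4\pi}c\mathbb Z$. This integral tends to $0$, so it vanishes for small $\delta$. As
\[
\beta(\dot\sigma)=-y+O\big(\nu(|\dot X|+|\dot Y|)+\nu^3\big),
\]
we obtain $\int_0^Ly=O(\nu m)$. Thus $Y$ lies at $H^1$-distance $o(m)$ from $\mathcal H_L$.

Let $s_*\in[0,s_0]$ be the value of $\theta(\sigma(t))$ at a time when $|Y(t)|=\nu$. Since $\zeta=s_0$ along $\sigma$,
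\[
|\theta(\sigma(t))-s_*|\,|Y(t)|^2\le C\delta\,|Y(t)|^2\log\frac\nu{|Y(t)|}\le C\delta\nu^2 .
\]
So $\theta$ can be replaced by the constant $s_*$ in \eqref{metric}, and
\begin{align*}
|\dot\sigma|_g^2={}&(1+\dot X)^2+|\dot Y|^2-\mathcal R_{s_*}(t,Y)\\
&+O\big(\nu^2(\delta+\nu^2+|X|+|\dot X|+|\dot Y|)\big).
\end{align*}
The integral of the error is $O(\nu^2(\delta+\nu^2+m))=o(m^2)$. Using $\int_0^L\dot X=0$ and \eqref{coercive}, we find
\[
0\ge\int_0^L|\dot\sigma|_g^2-L=\int_0^L\dot X^2+I^L_{s_*}(Y)+o(m^2)\ge(b-o(1))m^2 .
\]
Hence $m=0$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a small $\delta$ and put $x_0=\gamma(0)$. Since $L>1$, Lemma \ref{minimizing} shows that $\gamma(1)$ lies in $\Sigma$ and has distance $1$ from $x_0$. By \eqref{curv}, a field $V=(X,y,w)$ along $\gamma|_{[0,1]}$ satisfies $I(V)=\int\dot X^2+I^1_{s_0}(y,w)$. It is admissible when $V(0)=0$ and $\int y=0$.

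Thus $I$ is a sum of $2n$ scalar forms, one for each component. Each is non-negative on the admissible components which vanish at $t=1$. By Lemma \ref{index},
\begin{align*}
\Delta_Hf(\gamma(1))=1+\inf_{a,\phi}\Big[&s_0\int\big(\dot a^2-qa^2+p\dot\phi^2-(k-q)\phi^2\big)\\
&+(1-s_0)\int\big(\dot a^2-ca^2+p\dot\phi^2\big)\Big],
\end{align*}
with $a,\phi$ as in Lemma \ref{dual}. This is at least $1+s_0\lambda+(1-s_0)(\Lambda_1(c)+p)$, and $\Lambda_1(c)$ is finite because $c<\pi^2$. It remains to choose $\lambda$ close to $\Lambda_n(k)$ and $s_0$ close to $1$.
\end{proof}

\section{Proof of Proposition \ref{model} and of the Consequences}

\begin{proof}[Proof of Proposition \ref{model}]
Let $n=1$. By Wirtinger's inequality, the form $\int(|\dot v|^2-k|v|^2)$ is coercive on $\{v\in H^1_0:\int v=0\}$ when $k<4\pi^2$. For $k>4\pi^2$ it is negative at $v=\sin2\pi t$. So $k_1=4\pi^2$. For $k=\tau^2<4\pi^2$, the minimizer with $u(1)=1$ is real and $\ddot u+ku$ is constant. Hence $\Lambda_1(k)=\dot u(1)$. For $k\ne0$ this minimizer is proportional to
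\[
(\tau-\sin\tau)\sin\tau t-(1-\cos\tau)(1-\cos\tau t),
\]
which gives \eqref{three}. For $k=0$ it is $u_0=3t^2-2t$, with $\int\dot u_0^2=4$.

As $\Lambda_n\ge\Lambda_1$, we have $k_n\ge4\pi^2$. The function $v=e^{3\pi it}\sin\pi t$ has mean zero, and the functional defining $\Lambda_n(k)$ takes the value $\frac12((2n+8)\pi^2-k)$ at $v$. If this is negative, the functions $u_0+\lambda v$ with $\lambda\to\infty$ show that $\Lambda_n(k)=-\infty$. So $k_n\le(2n+8)\pi^2$.

Testing with $u_0$ gives $N_n\le8n-3$. Next let $j<2.41$ be the first positive zero of the Bessel function $J_0$, and take $u=t\exp(ij\cos\pi t^2)$. Then $\int u=\frac12J_0(j)=0$. By the Cauchy--Schwarz inequality,
\[
N_n-2n\le2\pi^2j^2\int_0^1s^{3/2}\sin^2\pi s\,ds\le\pi^2j^2\Big(\frac16-\frac1{4\pi^2}\Big)^{1/2}<22 .
\]

For the lower bound, let $u\in\mathcal A$ with $u(1)=1$. Put $v=u-u_0$ and $\ell=|u(2/3)|=|v(2/3)|$. The function $\dot v$ is orthogonal in $L^2$ to the affine functions. The squared distance from the indicator of $[0,2/3]$ to the affine functions is $2/27$. Therefore
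\[
\int|\dot u|^2=4+\int|\dot v|^2\ge4+\tfrac{27}2\ell^2 .
\]
Splitting the interval at $2/3$, we also get
\[
\int\big(\tfrac d{dt}|u|\big)^2\ge\tfrac32\ell^2+3(1-\ell)^2=1+\tfrac92\big(\ell-\tfrac23\big)^2 .
\]
Minimizing over $\ell$ gives $\Lambda_n(0)\ge4+p+6p/(p+3)$ with $p=2n-2$. This is the first inequality in \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro} and Corollaries \ref{BM} and \ref{diam}]
Theorem \ref{intro} follows from Theorems \ref{main} and \ref{sharp} with $K=0$, together with Proposition \ref{model}. For its optimality when $n=1$, apply the first assertion of Theorem \ref{general} to the round three-sphere.

Barilari and Rizzi \cite{BR} proved that, on a complete subriemannian manifold with a smooth measure and no non-trivial abnormal minimizers, $MCP(0,N)$ is equivalent to the inequality of Corollary \ref{BM} with $N$ in place of $N_n$. This gives Corollary \ref{BM}. Corollary \ref{diam} holds because $Kr^2<k_n$ on the dense set $\Sigma$.
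\end{proof}

\begin{proof}[Proof of Corollary \ref{noconverse}]
Suppose that $\Ric\ge K$ implies $\MCP[F]$. Letting $r_0\to0$ in Theorem \ref{sharp} gives $F(0)\ge N_n>2n+4$. On the other hand, \eqref{tests} with $a=u_0$ and $\phi=t$ shows that every compact Sasakian manifold satisfies
\[
\Delta_Hf\le2n+3+C_nr^2\max|R| .
\]

Take the Boothby--Wang bundle over the flat torus $(\C/\mathbb Z[i])^n$, and deform it as in Section \ref{proofsharp} by $\psi=\epsilon\cos(2\pi\operatorname{Re}z_1)$. The first factor becomes a non-flat two-torus, so $\Ric$ is negative somewhere. As $\epsilon\to0$, the curvature tends to $0$. The diameter stays bounded, because one can move along a fibre by lifting loops in the unchanged second factor. So $\Delta_Hf\le2n+4$ for a fixed small $\epsilon>0$.

Now scale this manifold down. The bound on $\Delta_Hf$ is unchanged, the diameter tends to $0$, and the minimum of $\Ric$ tends to $-\infty$. Eventually $\MCP[F]$ holds while $\Ric\ge K$ fails.
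\end{proof}

\section{Proof of Theorem \ref{general}}

We return to the setting of Lemma \ref{variation}. All constants depend only on the compact space $(M,d,\mu)$. Put $h_0=h(0)$. By \eqref{geo}, $\dot h=O(r^2)$.

\subsection*{The second variation}
Multiplying \eqref{hor} by $h$ and integrating by parts, we can write
\[
\mathcal E'(s)=\int\big(\ip{D_tS}T-h\,d\alpha(S,T)+\dot h\,\alpha(S)\big).
\]
Differentiate at $s=0$. By \eqref{geo}, the terms containing $D_sS$ add up to $\ip{D_sS}{\dot\gamma}|_0^1$. This vanishes, since $D_s\dot c$ is orthogonal to $\D$. If $R^g$ is the curvature of $g$ and $W$ is as in \eqref{W}, we obtain
\begin{align*}
\mathcal E''(0)=\int\Big(&|D_tW|^2-\ip{R^g(W,\dot\gamma)\dot\gamma}W-h\,d\alpha(W,D_tW)\\
&-h\,(D_Wd\alpha)(W,\dot\gamma)+\dot h\,(D_W\alpha)(W)\Big).
\end{align*}
Let $\|V\|^2=\int|\nabla_tV|^2$ and $|V|_\infty=\max|V|\le\|V\|$. Both $z$ and $\dot z$ are $O(r|V|_\infty)$. So the horizontal part of $D_tW$ is $\nabla_tV+O(r^2|V|_\infty)$, and its vertical part is $O(r|V|_\infty)$. Hence
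\begin{equation}\label{approx}
\mathcal E''(0)=G(V)+O\big(r^2|V|_\infty\|V\|+|h_0|r|V|_\infty^2\big),
\end{equation}
where, in terms of the metric connection $\tilde\nabla=\nabla_t-\frac{h_0}2J$ along $\gamma$,
\[
G(V)=\int\ip{\nabla_tV-h_0JV}{\nabla_tV}=\int\Big(|\tilde\nabla V|^2-\frac{h_0^2}4|JV|^2\Big).
\]

We first note that $h_0$ is bounded. Let $E$ be a horizontal unit field with $\tilde\nabla E=0$. Choose $\phi$ of unit $L^2$-norm in the span of $\sin\pi t$ and $\sin2\pi t$ so that $\phi E$ is admissible. Lemma \ref{variation} with $v=0$ and \eqref{approx} give $0\le C(1+|h_0|)-h_0^2/C$. So $h_0=O(1)$.

\subsection*{The upper bound}
Put $b=|J\dot\gamma|/r$ and $e=J\dot\gamma/|J\dot\gamma|$. The function $b$ is bounded away from zero. From
\begin{equation}\label{Jdot}
\nabla_t(J\dot\gamma)=hJ(J\dot\gamma)+(\nabla_{\dot\gamma}J)\dot\gamma
\end{equation}
we get $\dot b=O(r)$ and $\nabla_te=h_0Je+O(r)$. Write $\varepsilon=r^2+|h_0|r$. Complete $e$ to an orthonormal frame $e,E_2,\dots,E_{2n}$ of $\D$ such that each $\tilde\nabla E_j$ is a multiple of $e$. Then
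\[
\sum_j|\tilde\nabla E_j|^2=|\tilde\nabla e|^2=\frac{h_0^2}4|Je|^2+O(\varepsilon).
\]
By skew-symmetry, $\sum_j|JE_j|^2\ge\sum_j\ip{JE_j}e^2=|Je|^2$. So the admissible fields $tE_j$ satisfy
\begin{equation}\label{Ej}
\sum_jG(tE_j)\le2n-1+O(\varepsilon).
\end{equation}

Let $a=u_0+\kappa t(1-t)$, where $u_0=3t^2-2t$ and $\kappa$ is chosen so that $\int ab=0$. Then $\kappa=O(r)$, and $\kappa=0$ if $b$ is constant. We have $G(ae)=4+O(|\kappa|+\varepsilon)$.

Put $\zeta=h_0(t^2-t^3)$, so that $\dot\zeta=-h_0u_0$. The field $V=ae+\zeta Je$ is admissible and $V(1)=e(1)$. Using $\nabla_t(Je)=h_0J^2e+O(r)$, we find
\begin{align*}
G(V)-G(ae)&=\int|Je|^2\big(\dot\zeta^2+h_0(a\dot\zeta-\dot a\zeta)\big)+O(|h_0|r)\\
&=-h_0^2\,|Je(0)|^2\int u_0^2+O(|h_0|r).
\end{align*}
In the second step we used $|Je|^2=|Je(0)|^2+O(r)$ and integrated by parts. Together with Lemma \ref{variation}, \eqref{approx} and \eqref{Ej}, this gives
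\begin{equation}\label{upper}
\Delta_Hf\le2n+3-\frac{h_0^2}C+C(|\kappa|+\varepsilon)\le2n+3+C'(|\kappa|+r^2).
\end{equation}

Since $\kappa=O(r)$, for each $N>2n+3$ there is $C_N$ with $\Delta_Hf\le N+C_Nr^2$. If $|J\dot\gamma|$ is constant along geodesics, the same holds for $N=2n+3$. For $K<0$, the function $F$ which defines $MCP(K,N)$ is concave in $r^2$ and equals $N$ at $0$. Its value at the diameter of $M$ tends to infinity as $K\to-\infty$. So for sufficiently negative $K$ we have $F\ge N+C_Nr^2$ up to the diameter, and $MCP(K,N)$ follows from \eqref{lap}. The function \eqref{three} has the same properties with $N=5$, so the argument also applies to $\MCP(K;2,3)$.

\subsection*{The lower bound}
For a unit vector $v_0\in\D_{x_0}$, put
\[
\varrho(v_0)=\frac{\ip{(\nabla_{v_0}J)v_0}{Jv_0}}{|Jv_0|^2}.
\]
Let $\gamma$ be the geodesic with $\dot\gamma(0)=rv_0$ and $h_0=0$. For small $r$ we have $\gamma(1)\in\Sigma$, and \eqref{approx} gives $\mathcal E''(0)\ge(1-Cr^2)\|V\|^2$. We minimize $\|V\|^2$ by a computation similar to one in \cite{RZ}. In a $\nabla$-parallel frame, \eqref{Jdot} yields
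\[
\Phi(t):=\frac1r\int_t^1J\dot\gamma=(1-t)Jv_0+\frac r2(1-t^2)(\nabla_{v_0}J)v_0+O(r^2).
\]
A field with $V(0)=0$ is admissible exactly when $\int\ip\Phi{\dot V}=0$. Put $\bar\Phi=\int\Phi$. By orthogonal projection in $L^2$, the minimum of $\|V\|^2$ over admissible fields with $V(1)=v$ is
\[
|v|^2+\frac{\ip v{\bar\Phi}^2}{\int|\Phi-\bar\Phi|^2}.
\]
Up to $O(r^2)$, we have
\[
|\bar\Phi|^2=|Jv_0|^2\Big(\frac14+\frac{r\varrho(v_0)}3\Big),\qquad\int|\Phi-\bar\Phi|^2=|Jv_0|^2\,\frac{1+r\varrho(v_0)}{12}.
\]
Summing over an orthonormal basis of vectors $v$, we conclude that
\begin{equation}\label{lower}
\Delta_Hf(\gamma(1))\ge2n+3+r\varrho(v_0)-Cr^2 .
\end{equation}

The property $MCP(K,N)$ implies $\Delta_Hf\le N+O(r^2)$ as $r\to0$, and $\MCP(K;2,3)$ implies the same with $N=5$. So \eqref{lower} excludes $N<2n+3$. For $N=2n+3$ it forces $\varrho\le0$, and hence $\varrho\equiv0$ because $\varrho$ is odd. By \eqref{Jdot}, this means that $|J\dot\gamma|$ is constant along every geodesic.

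Finally, let $n=1$. Then $|Jv|=\lambda|v|$ on $\D$, where $\lambda$ is the density of $\mu$ with respect to the Popp measure. This function is constant along all geodesics if and only if it is constant on $M$. \qed

\begin{thebibliography}{99}

\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{ABP} A. Agrachev, D. Barilari, E. Paoli, Volume geodesic distortion and Ricci curvature for Hamiltonian dynamics, arXiv:1602.08745.

\bibitem{AL} A. Agrachev, P. W. Y. Lee, Generalized Ricci curvature bounds for three dimensional contact subriemannian manifolds, Math. Ann. 360 (2014), 209--253.

\bibitem{BaRi} Z. Badreddine, L. Rifford, Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups, Ann. Inst. Fourier 70 (2020), 2303--2330.

\bibitem{BH} C. B\"ar, B. Hanke, Local flexibility for open partial differential relations, arXiv:1809.05703.

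\bibitem{BMR} D. Barilari, A. Mondino, L. Rizzi, Unified synthetic Ricci curvature lower bounds for Riemannian and sub-Riemannian structures, Mem. Amer. Math. Soc. 317 (2026), no. 1613.

\bibitem{BR} D. Barilari, L. Rizzi, Sub-Riemannian interpolation inequalities, Invent. Math. 215 (2019), 977--1038.

\bibitem{BG} F. Baudoin, N. Garofalo, Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries, J. Eur. Math. Soc. 19 (2017), 151--219.

\bibitem{BGKT} F. Baudoin, E. Grong, K. Kuwada, A. Thalmaier, Sub-Laplacian comparison theorems on totally geodesic Riemannian foliations, arXiv:1706.08489.

\bibitem{Bl} D. E. Blair, \emph{Riemannian Geometry of Contact and Symplectic Manifolds}, second edition, Birkh\"auser, 2010.

\bibitem{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Ju} N. Juillet, Geometric inequalities and generalized Ricci bounds in the Heisenberg group, Int. Math. Res. Not. (2009), 2347--2373.

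\bibitem{Le} P. W. Y. Lee, Ricci curvature lower bounds on Sasakian manifolds, arXiv:1511.09381.

\bibitem{LLZ} P. W. Y. Lee, C. Li, I. Zelenko, Ricci curvature type lower bounds for sub-Riemannian structures on Sasakian manifolds, Discrete Contin. Dyn. Syst. 36 (2016), 303--321.

\bibitem{Oh} S. Ohta, On the measure contraction property of metric measure spaces, Comment. Math. Helv. 82 (2007), 805--828.

\bibitem{Ri} L. Rizzi, Measure contraction properties of Carnot groups, arXiv:1510.05960.

\bibitem{RZ} L. Rizzi, Y. Zhang, A two-step ideal sub-Riemannian structure with no measure contraction properties, arXiv:2609.29698.

\bibitem{St} K.-T. Sturm, On the geometry of metric measure spaces II, Acta Math. 196 (2006), 133--177.

\end{thebibliography}

\end{document}
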